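\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vv}{{\bf v}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\def\e{\epsilon}
\def\dt{\partial_t}
\def\dx{\partial_x}
\def\dz{\partial_z}
\def\tv{\tilde v}

\begin{document}

\title{Uniform asymptotics and lift-off of the transition layer in plane-parallel incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inviscid limit of plane-parallel flows in a half-space, when the Euler solution jumps across a surface transversal to the no-slip wall. Nguyen and Sueur proved convergence in $L^p$, $1<p<2$, for specially prepared viscous data. For the viscous flow with the same data as the Euler flow, we compute the leading order of the error in Lebesgue spaces of arbitrarily large finite exponent, and we construct an approximation which is valid in $L^\infty$, including the region where the boundary layer meets the transition layer. If the Euler flow slips along the wall across the interface, the two layers combine by convolution, and no sum of a boundary layer, a transition layer and a corner layer is uniformly valid. The transition layer ends at a height equivalent to $\sqrt{2t\e|\log\e|}$, where $\e$ is the viscosity, and we give its profile there in closed form.
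\end{abstract}

\section{Introduction}

This paper deals with the limit $\e\to0$ in the Navier-Stokes equations
\begin{equation}\label{NS}
\dt\vv^\e+(\vv^\e\cdot\nabla)\vv^\e+\nabla p^\e=\e\Delta\vv^\e,\qquad \operatorname{div}\vv^\e=0,\qquad \vv^\e_{|z=0}=0,
\end{equation}
in the half-space $(x,y,z)\in\RR^2\times(0,\infty)$. An Euler flow may slip along the wall, and Prandtl's theory repairs the mismatch with a layer of thickness $\sqrt\e$. The theory is justified for analytic data \cite{SC} and is subject to instabilities otherwise \cite{Gr,GD}; see the survey \cite{MM}. A jump of the Euler velocity across a surface produces a second layer of the same thickness. We ask what the viscous flow looks like when this surface reaches the wall.

\bigskip\noindent
Following Nguyen and Sueur \cite{NS}, who raised this question, we work with the plane-parallel flows $\vv^\e=(u^\e(t,z),v^\e(t,x,z),0)$ of DiPerna and Majda \cite{DM}. For these, \eqref{NS} becomes
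\begin{equation}\label{PP}
\begin{gathered}
\dt u^\e=\e\dz^2u^\e,\qquad \dt v^\e+u^\e\dx v^\e=\e\Delta_{xz}v^\e,\\
(u^\e,v^\e)_{|z=0}=0,\qquad (u^\e,v^\e)_{|t=0}=(u_0,v_0),
\end{gathered}
\end{equation}
and the Euler flow with the same data is
$$u^0=u_0(z),\qquad v^0=v_0(x-tu_0(z),z).$$
We take $v_0=v_{0,+}$ for $x\ge0$ and $v_0=v_{0,-}$ for $x<0$. Writing $Q_\pm=\{\pm x>0,\ z>0\}$, we assume throughout that, for some $\alpha\in(0,1]$,
\begin{equation}\label{H1}
u_0\in C^{1,\alpha}([0,\infty)),\qquad v_{0,\pm}\in C^{0,\alpha}(\overline{Q_\pm}).
\end{equation}
These H\"older norms are global and include the supremum norms. For the results in Lebesgue spaces we also require, for some $p\in(1,\infty)$,
\begin{equation}\label{H2}
u_0\in H^2(0,\infty),\qquad v_{0,\pm}\in W^{1,p}(Q_\pm).
\end{equation}
No compatibility condition is imposed, either at the wall or at the interface. We set
$$a:=u_0(0),\qquad b:=u_0'(0),\qquad j(z):=v_{0,+}(0,z)-v_{0,-}(0,z).$$

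\bigskip\noindent
For smooth data in a channel, the boundary layer of \eqref{PP} is well understood. Mazzucato and Taylor \cite{MT} described it in $L^\infty$. Mazzucato, Niu and Wang \cite{MNW} justified Prandtl's expansion in Sobolev norms for compatible data, and Gie, Kelliher, Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{GKLMN} obtained optimal rates for incompatible data. Anisotropic viscosities were treated recently in \cite{GMM}. For rough $v_0$, convergence without a rate in $L^q$, $q<\infty$, can be deduced from the smooth case by density, since the equation for $v^\e$ contracts $L^q$, and we do not regard it as new. See also \cite{BTW} for $L^2$ data on the torus. These results do not describe how a jump meets the wall.

To our knowledge, that question has been addressed only in \cite{NS}. There it is assumed that $u_0\in H^2$, that $v_{0,\pm}\in W^{2,p}$ with $1<p<2$, and that $\dx v_0$ has no jump. The conclusion is that some viscous solutions, with suitably chosen initial data, converge to $(u^0,v^0)$ in $L^\infty(0,T;L^2\times L^p)$. The proof uses the coordinates attached to the interface,
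\begin{equation}\label{straight}
\tv^\e(t,x,z):=v^\e(t,x+tu_0(z),z),\qquad X:=\frac{x}{\sqrt\e},\qquad Z:=\frac z{\sqrt\e},
\end{equation}
and an approximation of $\tv^\e$ of the form
\begin{equation}\label{ansatz}
v_0(x,z)+F_1(t,x,Z)+F_2(t,X,z)+F_3(t,X,Z).
\end{equation}
The remainder is bounded by $\e^{1/p-1/2}$ in $L^p$, which gives no convergence for $p\ge2$.

\bigskip\noindent
The obstruction, pointed out in \cite{NS}, is the transport of the transition layer by the boundary layer of $u^\e$. For \eqref{PP} this term is roughly of size $|a|\e^{-1/2}e^{-Z^2/4t}$. It is thus large as long as $Z^2<2t|\log\e|$, and it has to enter the profiles. Let us introduce these. With $\erfc s=\frac2{\sqrt\pi}\int_s^\infty e^{-r^2}dr$, put
$$M(t,Z):=\erfc\frac Z{2\sqrt t},\qquad U_P:=-aM,\qquad \ell(t,Z):=\int_0^tM(s,Z)\,ds.$$
The Prandtl profile $V_P(t,x,z,Z)$ is such that $V=v_0(x,z)+V_P$ solves
\begin{equation}\label{Prandtl}
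\dt V+U_P\dx V=\partial_Z^2V,\qquad V_{|Z=0}=0,\qquad V_{|t=0}=v_0(x,z).
\end{equation}
Here $z$ is a parameter, and the solution we mean is given by \eqref{VP} below. The transition profile is
\begin{equation}\label{VKH}
V_{KH}(t,X,z):=j(z)\Big(\frac12\erfc\frac{-X}{2\sqrt{\tau(t,z)}}-H(X)\Big),\qquad \tau(t,z):=t+\frac{t^3}3u_0'(z)^2,
\end{equation}
where $H={\bf 1}_{[0,\infty)}$. With $G(t,X)=(4\pi t)^{-1/2}e^{-X^2/4t}$, our approximate solution is the convolution
\begin{equation}\label{vapp}
v^\e_{app}(t,x,z):=\int_\RR G(\tau(t,z),X')\,V\Big(t,x+\sqrt\e X',z,\frac z{\sqrt\e}\Big)\,dX'.
\end{equation}
Finally, the interaction profile is
\begin{equation}\label{VI}
V_I(t,X,z,\lambda):=\int_0^\infty V_{KH}\Big(t,X+\frac\lambda r,z\Big)e^{-r}\,dr,\qquad\lambda\in\RR.
\end{equation}

\bigskip\noindent
We can now state the results. In all of them $T>0$ is arbitrary, $0<\e\le1/2$, and $(u^\e,v^\e)$ is the bounded solution of \eqref{PP}, which is smooth for $t>0$. Unless other variables are indicated, norms are taken over $(x,z)\in\RR\times(0,\infty)$, with $X$ and $Z$ as in \eqref{straight}. The constants $C$ do not depend on $\e$.

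\begin{theorem}\label{thm-Lq}
Assume \eqref{H1} and \eqref{H2}, and let $p\le q<\infty$. Then, uniformly for $t\in(0,T]$, we have $\|u^\e(t)-u_0\|_{L^2_z}\le C\e^{1/4}$ and
\begin{equation}\label{Lq}
\lim_{\e\to0}\e^{-1/2}\|v^\e(t)-v^0(t)\|_{L^q}^q=\|V_P(t,x,0,Z)\|^q_{L^q_{xZ}}+\|V_{KH}(t,X,z)\|^q_{L^q_{Xz}}.
\end{equation}
In particular $\|v^\e-v^0\|_{L^\infty(0,T;L^q)}\le C\e^{1/(2q)}$, and this rate is attained whenever $j\not\equiv0$. If \eqref{H2} holds with $p=2$ and if $a\ne0$, then for each $t>0$
\begin{equation}\label{L2}
\lim_{\e\to0}\frac{\|(\tv^\e-v_0-V_P-V_{KH})(t)\|_{L^2}^2}{\e\,|\log\e|^{1/2}}=\sqrt{2t}\int_\RR|V_{KH}(t,X,0)|^2dX.
\end{equation}
\end{theorem}

Our main result concerns the supremum norm, which we denote by $\|\cdot\|_\infty$.

\begin{theorem}\label{thm-unif}
Assume \eqref{H1}. Then $\|(u^\e-u_0-U_P)(t)\|_\infty\le C\e^{(1+\alpha)/2}$ for $0<t\le T$, and the following holds.
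\begin{enumerate}
\item[(i)] If $a\ne0$, then
\begin{equation}\label{unif}
\sup_{0<t\le T}\|(\tv^\e-v^\e_{app})(t)\|_\infty\le C\Big(\e^{\alpha/2}+\frac{|b\,j(0)|}{|\log\e|^{1/2}}\Big).
\end{equation}
If moreover $b\,j(0)\ne0$, the logarithmic rate is optimal: for each $t>0$,
$$\liminf_{\e\to0}|\log\e|^{1/2}\|(\tv^\e-v^\e_{app})(t)\|_\infty>0.$$
\item[(ii)] If $a\neq0$ and $0<t_0\le T$, then
$$\sup_{t_0\le t\le T}\Big\|\tv^\e-v_0-V_P-V_I\Big(t,X,z,\frac{a\,\ell(t,Z)}{\sqrt\e}\Big)\Big\|_\infty\le C\Big(\frac{|b\,j(0)|}{|\log\e|^{1/2}}+\frac1{|\log\e|}\Big).$$
\item[(iii)] If $a=0$, there is a bounded profile $V_b(t,X,Z)$, given by \eqref{Vb}, such that
$$\sup_{0<t\le T}\|(\tv^\e-v_0-V_P-V_{KH}-V_b)(t)\|_\infty\le C\e^{\alpha/2}.$$
\end{enumerate}
\end{theorem}

The profile $V_I$ equals $V_{KH}$ for $\lambda=0$ and tends to zero as $|\lambda|\to\infty$. So for $a\ne0$ the transition layer does not reach the wall. The next statement describes its lower end.

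\begin{corollary}\label{cor}
Assume \eqref{H1} and $a\,j(0)\ne0$, and fix $t>0$. For small $\e$, define $z_*$ by $|a|\,\ell(t,z_*/\sqrt\e)=\sqrt\e$. Then $z_*\sim\sqrt{2t\e|\log\e|}$, and for all $X,\eta\in\RR$
\begin{equation}\label{tip}
\lim_{\e\to0}\tv^\e\Big(t,\sqrt\e X,z_*+\frac{2t\e}{z_*}\eta\Big)=v_{0,-}(0,0)+j(0)\,\Theta(X,e^{-\eta}\sgn a),
\end{equation}
where
$$\Theta(X,\lambda):=\frac12\int_0^\infty\erfc\Big(-\frac{X+\lambda/r}{2\sqrt{\tau(t,0)}}\Big)e^{-r}dr.$$
Moreover, there are no functions $F_1,F_2,F_3$, independent of $\e$, for which the difference between $\tv^\e(t)$ and \eqref{ansatz} tends to zero uniformly on $Q_+$.
\end{corollary}

A few comments are in order. By Sobolev embedding, the hypotheses of \cite{NS} imply \eqref{H1} with $\alpha=\min(1/2,2-2/p)$, and they imply \eqref{H2} both with their exponent $p$ and with the exponent $2$. All our statements therefore apply to the data considered there. The corollary does not contradict \cite{NS}, where the viscous data are different and no uniform estimate is claimed. Part (iii) shows that the corner layer proposed in that paper gives the right picture when $a=0$. When $a\ne0$, the interaction \eqref{tip} takes place in a region of width $\sqrt\e$ and thickness $\sqrt{\e/|\log\e|}$, far above the corner box. The factor $|\log\e|^{1/2}$ in \eqref{L2} measures the length of the missing piece of the transition layer. An error $O(\e^{\alpha/2})$ can be reached in all cases with a less explicit interaction term; see Proposition \ref{prop-R}.

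The proofs use the Feynman-Kac formula; see \cite{CI} for stochastic representations of Navier-Stokes flows with walls. The main step is to find the law of the delay which the boundary layer imposes on a particle far from the wall. Asymptotically it is the law of the inverse of an exponential variable. This is what Dufresne's identity \cite{Du} for the integral of geometric Brownian motion suggests, but we need error bounds and give a direct proof. Fronts which travel at the outer velocity of an unsteady boundary layer have long been studied by formal methods \cite{St,Ri,Sm}. A different interaction, between an internal layer and a noncharacteristic boundary layer in one dimension, is analysed in \cite{AM}.

\section{Straightened interface and random characteristics}

From now on $\delta:=\sqrt\e$ and $0<t\le T$. The notation $f\lesssim g$ means $f\le Cg$, with $C$ depending only on the data, on $T$ and on the exponents. We split
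\begin{equation}\label{split}
v_0(x,z)=w(x,z)+j(z)H(x).
\end{equation}
By \eqref{H1}, $w$ and $j$ are bounded and $\alpha$-H\"older continuous. Under \eqref{H2} we also have $j\in L^p(0,\infty)$, and the distributional derivatives $\dx w$ and $\dz v_0$ belong to $L^p(\RR\times(0,\infty))$.

The function $u^\e$ is given by the Dirichlet heat semigroup and is bounded. The function $v^\e$ is obtained by iteration in $L^\infty$ from
$$v^\e(t)=e^{\e t\Delta}v_0-\int_0^t\dx e^{\e(t-s)\Delta}(u^\e v^\e)(s)\,ds,$$
where $\Delta$ is the Dirichlet Laplacian. By parabolic regularity it is smooth up to the wall for $t>0$. For fixed $\e$ the integral is $O(\sqrt t)$ in $L^\infty$, so $v^\e$ attains its initial value continuously on $Q_+\cup Q_-$.

Let $B$ and $W$ be independent Brownian motions starting from $0$, normalized by $\EE B_t^2=\EE W_t^2=2t$. We write $\EE[f;S]=\EE[f{\bf 1}_S]$ and $B^*=\max_{[0,T]}|B|$. The event
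$$S=S(t,Z):=\{Z+B_s>0\text{ for all }s\in[0,t]\}$$
satisfies, by the reflection principle,
\begin{equation}\label{reflection}
\PP(S^c)=M(t,Z)\le e^{-Z^2/4t}.
\end{equation}

\begin{lemma}\label{lem-FK}
For $x\in\RR$ and $z=\delta Z>0$, we have $\tv^\e(t,x,z)=\EE[v_0(x+D,z+\delta B_t);S]$, where
$$D:=\delta W_t-\int_0^t\big(u^\e(t-s,z+\delta B_s)-u_0(z)\big)\,ds.$$
\end{lemma}

\begin{proof}
Put $z_s=z+\delta B_s$ and $x_s=x+tu_0(z)+\delta W_s-\int_0^su^\e(t-s',z_{s'})\,ds'$. By It\^o's formula, $v^\e(t-s,x_s,z_s)$, stopped when $z_s$ reaches $0$, is a bounded martingale for $s<t$. Almost surely the wall is not reached exactly at time $t$, and $(x_t,z_t)\in Q_+\cup Q_-$ on $S$. Take expectations and let $s\to t$.
\end{proof}

We will often use the fact that neither $D$ nor $S$ depends on $x$.

\section{Asymptotic expansions}

We first split $D$ into a part due to the boundary layer and a Gaussian part. The former generates $V_P$, the latter generates $V_{KH}$, and their joint law governs the interaction. We then estimate the remainders and prove the theorems.

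\subsection{Construction of the profiles}

\subsubsection{Construction of $U_P$}

Define
$$A=A(t,Z):=\int_0^tM(t-s,Z+B_s)\,ds,\qquad I_t:=\int_0^tB_s\,ds,$$
$$N=N(t,z):=W_t-u_0'(z)I_t.$$

\begin{lemma}\label{lem-U}
We have $|u^\e-u_0-U_P|\lesssim\delta^{1+\alpha}$ and, on $S$,
\begin{equation}\label{D}
D=aA+\delta N+\zeta,\qquad|\zeta|\lesssim t\,\delta^{1+\alpha}(1+B^*)^2,
\end{equation}
where $\zeta$ depends neither on $W$ nor on $x$. If $u_0\in H^2$, these bounds also hold with $\alpha=1/2$, and $\|u^\e-u_0-U_P\|_{L^2_z}\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the odd extension of $u_0-a$. Its derivative is the even extension of $u_0'$, which is $\alpha$-H\"older continuous. By the method of images,
$$u^\e(t,z)-u_0(z)-U_P(t,Z)=\EE\,\bar u(z+\delta B_t)-\bar u(z).$$
Since $\EE B_t=0$, Taylor's formula bounds this by $C\delta^{1+\alpha}$. Its $L^2$ norm is at most $\delta\,\EE|B_t|\,\|\bar u'\|_{L^2}$. On $S$ we deduce
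$$u^\e(t-s,z+\delta B_s)-u_0(z)=-aM(t-s,Z+B_s)+\delta u_0'(z)B_s+O\big(\delta^{1+\alpha}(1+B^*)^2\big),$$
and \eqref{D} follows by integration in $s$. Finally, $H^2\subset C^{1,1/2}$.
\end{proof}

\subsubsection{Construction of $V_P$}

We set
\begin{equation}\label{VP}
V(t,x,z,Z):=\EE[v_0(x+aA,z);S],\qquad V_P:=V-v_0(x,z).
\end{equation}
To see that this solves \eqref{Prandtl}, suppose first that $f=v_0(\cdot,z)$ is smooth with bounded derivatives. Then
$$f(x+aA)=f(x)+\int_0^taM(t-s,Z+B_s)\,f'\Big(x+a\int_s^tM(t-s',Z+B_{s'})\,ds'\Big)ds.$$
Taking the expectation on $S$ and using the Markov property, we get
$$V(t)=e^{t\partial_Z^2}f-\int_0^te^{s\partial_Z^2}(U_P\dx V)(t-s)\,ds$$
with the Dirichlet semigroup. This is Duhamel's form of \eqref{Prandtl}. For our data it follows, in the sense of distributions in $x$, by mollification.

On $S$ we have $0<A\le t$. By \eqref{reflection} and the Markov property, $\EE[M(t-s,Z+B_s);S(s,Z)]$ is the probability that the wall is first reached during $(s,t]$. Hence
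\begin{equation}\label{EA}
\EE[A;S]\le t\,M(t,Z).
\end{equation}

\begin{lemma}\label{lem-VP}
Assume \eqref{H2}, and let $p\le q<\infty$ and $\gamma=\min(1,p-1)$. For all $z\ge0$ and $Z>0$,
$$\|V_P(t,\cdot,z,Z)\|_{L^q_x}^q\lesssim e^{-\gamma Z^2/4T},\qquad\|V_P(t,\cdot,z,Z)-V_P(t,\cdot,0,Z)\|^q_{L^q_x}\lesssim z^{p-1}.$$
\end{lemma}

\begin{proof}
Since $V_P$ is bounded, we may take $q=p$. From $v_0,\dz v_0\in L^p$ we get
$$\|v_0(\cdot,z)\|_{L^p_x}\lesssim1,\qquad\|v_0(\cdot,z)-v_0(\cdot,z')\|_{L^p_x}^p\lesssim|z-z'|^{p-1}.$$
The second estimate of the lemma follows by Minkowski's inequality. Next, for $z<z'<z+|h|$, comparison with the height $z'$ and \eqref{split} give
$$\|v_0(\cdot+h,z)-v_0(\cdot,z)\|^p_{L^p_x}\lesssim|h|^{p-1}+|h|^p\|\dx w(\cdot,z')\|^p_{L^p_x}+|h|.$$
Averaging in $z'$, we find that the left side is $\lesssim|h|^\gamma$ for $|h|\le|a|T$. Now
$$V_P=\EE[v_0(x+aA,z)-v_0(x,z);S]-Mv_0(x,z).$$
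So Jensen's inequality and \eqref{EA} yield $\|V_P\|_{L^p_x}^p\lesssim\EE[A^\gamma;S]+M^p\lesssim M^\gamma$.
\end{proof}

\subsubsection{Construction of $V_{KH}$}

Since $I_t=\int_0^t(t-s)\,dB_s$, the variable $N$ is a centered Gaussian with variance $2\tau(t,z)$. Let $(B',W')$ be an independent copy of $(B,W)$, and let $I'_t$ and $N'$ be the corresponding variables. Then \eqref{VKH} and \eqref{vapp} read
\begin{equation}\label{prob}
V_{KH}=j(z)\,\EE[H(X+N)-H(X)],\qquad v^\e_{app}=\EE[v_0(x+aA+\delta N',z);S].
\end{equation}
We also note that, for $1\le q<\infty$,
\begin{equation}\label{KHnorm}
\int_\RR|V_{KH}(t,X,z)|^qdX=2^{2-q}|j(z)|^q\sqrt{\tau(t,z)}\int_0^\infty(\erfc s)^q\,ds.
\end{equation}

\subsubsection{Construction of $V_I$}

We will see in Proposition \ref{prop-R} that $\tv^\e-v_0-V_P$ is close to
\begin{equation}\label{K}
K^\e(t,x,z):=j(z)\,\EE[H(x+aA+\delta N)-H(x+aA);S].
\end{equation}
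Let $\tilde K^\e$ be the same expression with $N'$ in place of $N$. Our task here is to compare $K^\e$ with $\tilde K^\e$, and $\tilde K^\e$ with $V_I$, when $a\ne0$. Brownian scaling reduces this to $t=1$, through the variables
\begin{equation}\label{scaling}
\xi=\frac X{\sqrt t},\qquad Y=\frac Z{\sqrt t},\qquad\mu=\frac{a\sqrt t}\delta,\qquad\beta=tu_0'(z),\qquad L=\log(e+\mu^2).
\end{equation}
Note that $|\beta|\lesssim1$. Until the end of this subsection we write $A=A(1,Y)$, $S=S(1,Y)$, $I=I_1$, $I'=I_1'$, $N=W_1-\beta I$ and $N'=W_1'-\beta I'$. Since $\ell(t,Z)=t\,\ell(1,Y)$, we have
\begin{equation}\label{KK}
K^\e-\tilde K^\e=j(z)\,\cD_1,\qquad\tilde K^\e-V_I\Big(t,X,z,\frac{a\,\ell(t,Z)}\delta\Big)=j(z)\,\cD_2,
\end{equation}
where, with $h_\beta(\xi):=\EE H(\xi+N)-H(\xi)$,
\begin{align*}
\cD_1&:=\EE[H(\xi+\mu A+N)-H(\xi+\mu A+N');S],\\
\cD_2&:=\EE[h_\beta(\xi+\mu A);S]-\EE\,h_\beta\big(\xi+\mu\,\ell(1,Y)/\mathcal E\big).
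\end{align*}
Here $\mathcal E$ is an exponential variable of mean one. Thus $\PP(1/\mathcal E\le y)=e^{-1/y}$, and the density of $1/\mathcal E$ is bounded by $1$.

Two mechanisms make $\cD_1$ and $\cD_2$ small. For moderate $Y$, the variable $\mu A$ is spread over a long interval. For large $Y$, the law of $A$ is almost explicit, and $A$ is almost independent of $I$.

\begin{lemma}\label{lem-spread}
The law of $A$ on $S$ has no atoms, and for all $\xi,\mu\in\RR$ and $Y>0$,
$$\EE[(1+|\xi+\mu A|)^{-2};S]\lesssim e^{Y^2/5-L/60}.$$
\end{lemma}

\begin{proof}
Write $B_s=B^\circ_s+s\nu$, where the bridge $B^\circ$ is independent of $\nu=B_1$. For fixed $B^\circ$, the event $S$ corresponds to a half-line of values of $\nu$. On this half-line, put $y_s=(Y+B_s)/(2\sqrt{1-s})\ge0$ and $M_s=\erfc y_s$. Then $M_s\le e^{-y_s^2}\le1$, so that
$$-\frac{\partial A}{\partial\nu}=\int_0^1\frac{s\,e^{-y_s^2}}{\sqrt{\pi(1-s)}}\,ds\ge\frac1{\sqrt\pi}\int_0^1M_s\int_0^sM_{s'}\,ds'\,ds=\frac{A^2}{2\sqrt\pi}.$$
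The density of $\nu$ is at most $1/(2\sqrt\pi)$. Hence the law of $A$ on $S$ has a density, which is at most $y^{-2}$ at the point $y$.

Next let $\bar B=\max_{[0,1]}B$, which has the law of $|B_1|$. We keep only $s\le1/2$ in the definition of $A$ and use $\erfc y\gtrsim e^{-2y^2}$ for $y\ge0$. This gives $A\gtrsim e^{-2Y^2-2\bar B^2}$ on $S$, and therefore $\EE[A^{-1/10};S]\lesssim e^{Y^2/5}$. It follows that, for $0<h\le1$ and every $y$,
$$\PP(S\cap\{y\le A\le y+h\})\lesssim e^{Y^2/5}h^{1/30}.$$
Indeed, if $y\ge h^{1/3}$ we use the density bound, and otherwise we apply Markov's inequality to the event $A\le2h^{1/3}$. For $|\mu|\ge1$ the lemma follows by summing over intervals of length $h=1/|\mu|$. For $|\mu|\le1$ it is trivial.
\end{proof}

We need the behavior of $\ell$ for large $Z$. The function $\ell$ satisfies $\dt\ell=\partial_Z^2\ell=M$ and decays as $Z\to\infty$. So the values of $M$, $-\partial_Z\ell$ and $\ell$ at $(1,Y)$ are, for $n=0,1,2$ respectively,
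\begin{equation}\label{ell}
\frac{e^{-Y^2/4}}{\sqrt\pi}\int_0^\infty\frac{r^n}{n!}e^{-Yr/2-r^2/4}dr=\frac{e^{-Y^2/4}}{\sqrt\pi}\Big(\frac2Y\Big)^{n+1}\big(1+O(Y^{-2})\big),
\end{equation}
where we used $1-r^2/4\le e^{-r^2/4}\le1$. By scaling, as $Z/\sqrt t\to\infty$,
\begin{equation}\label{kappa}
k:=-\frac{\partial_Z\ell}\ell=\frac Z{2t}\Big(1+O\Big(\frac t{Z^2}\Big)\Big),\qquad\kappa:=\frac{\ell M}{(\partial_Z\ell)^2}=1+O\Big(\frac t{Z^2}\Big).
\end{equation}
We will also use the function
$$\Xi(\rho):=-\int_0^\rho e^{-r}(\log r+\gamma_E)\,dr,$$
where $\gamma_E$ is Euler's constant. It vanishes at $0$ and at $\infty$, and it first increases and then decreases. Hence $\Xi>0$ on $(0,\infty)$. Moreover $\rho^2(\Xi''+\Xi')=-\rho e^{-\rho}$.

\begin{lemma}\label{lem-law}
Let $Y,y>0$, $\rho_0=\ell(1,Y)/y$ and $\chi={\bf 1}_{S\cap\{A\le y\}}$. Let $\phi$ be a smooth function on $\RR$, bounded together with its derivatives. Then, with absolute constants,
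\begin{align}
|\EE\chi-e^{-\rho_0}|&\lesssim(1+Y)^{-2},\label{law1}\\
|\Cov(\phi(I),\chi)|&\lesssim(1+Y)^{-1}\|\phi'(I)\|_{L^2(\PP)}.\label{law2}
\end{align}
If $Y\to\infty$ while $\rho_0$ and $\phi$ are fixed, then
\begin{equation}\label{law3}
Y\Cov(\phi(I),\chi)\to4\,\Xi(\rho_0)\,\EE\phi'(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_s$ be the conditional expectation of $\phi'(I)$ given $B_{|[0,s]}$. It is a bounded continuous martingale. Since $I=\int_0^1(1-s)\,dB_s$, the Clark-Ocone formula reads
\begin{equation}\label{CO}
\phi(I)-\EE\phi(I)=\int_0^1(1-s)\pi_s\,dB_s.
\end{equation}
In particular $\|\phi(I)-\EE\phi(I)\|_{L^2(\PP)}\le\|\phi'(I)\|_{L^2(\PP)}$. So \eqref{law1} and \eqref{law2} hold for bounded $Y$, and we may assume that $Y$ is large.

\medskip\noindent
{\it Step 1: an auxiliary process.} Put $A_s=\int_0^sM(1-s',Y+B_{s'})\,ds'$ and
$$\sigma=\inf\{s:|B_s|\ge Y/2\},\qquad\theta=\min\big(1,\sigma,\inf\{s:A_s\ge y\}\big).$$
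Then $\{\sigma>1\}\subset S$ and $\PP(\sigma\le1)\le2e^{-Y^2/16}$. For $s<\theta$ define
$$\rho_s:=\frac{\ell(1-s,Y+B_s)}{y-A_s},$$
and let $k_s,\kappa_s$ be the values of $k,\kappa$ at $(1-s,Y+B_s)$. By \eqref{kappa},
\begin{equation}\label{ks}
k_s=\frac{Y+B_s}{2(1-s)}\big(1+O(Y^{-2})\big)\ge\frac Y8,\qquad|\kappa_s-1|\le\frac C{Y^2}\le\frac14.
\end{equation}
Since $\ell$ solves the heat equation, $d\rho=-k\rho\,dB+\kappa k^2\rho^2ds$. Hence, for $F\in C^2(0,\infty)$,
\begin{equation}\label{Ito}
dF(\rho)=-k\rho F'(\rho)\,dB+k^2\rho^2(F''+\kappa F')(\rho)\,ds.
\end{equation}
We always apply \eqref{Ito} up to the times $\theta_n=\min(\sigma,1-1/n,\inf\{s:A_s\ge y-1/n\})$, before which $k$, $\rho$ and $1/\rho$ are bounded, and then let $n\to\infty$.

The limit $\rho_\theta=\lim\rho_{\theta_n}$ exists in $[0,\infty]$ almost surely. If $\theta<1$, this is because the numerator of $\rho$ has a positive limit. If $\theta=1$, then almost surely $\sigma>1$ and, by Lemma \ref{lem-spread}, $A<y$, so that $\rho_\theta=0$. Thus, almost surely on $\{\sigma>1\}$,
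\begin{equation}\label{end}
\rho_\theta=0\ \text{ if }\chi=1,\qquad\rho_\theta=\infty\ \text{ if }\chi=0.
\end{equation}

\medskip\noindent
{\it Step 2: an occupation estimate.} Let $f(\rho)=\sqrt\rho\,e^{-\rho/2}\le1$ and $g=(1+\rho^2)f$. For $|\kappa-1|\le1/4$,
$$-\rho^2(f''+\kappa f')=\Big(\frac14-\frac{\kappa-1}2\rho+\frac{2\kappa-1}4\rho^2\Big)f\ge\Big(\frac14-\frac\rho8+\frac{\rho^2}8\Big)f\ge\frac g{16}.$$
With $c=2^{-11}$ we have $cY^2f\le k^2g/32$. So the drift of the nonnegative process $e^{cY^2s}f(\rho_s)$ is at most $-e^{cY^2s}k^2g/32$, and
\begin{equation}\label{occ}
\EE\int_0^\theta e^{cY^2s}k_s^2\,g(\rho_s)\,ds\le32.
\end{equation}
Let $\Lambda=\int_0^\theta k^2g(\rho)\,ds$. By \eqref{Ito} again, $\Lambda/16\le1-\int_0^\theta k\rho f'(\rho)\,dB$. Since $(\rho f')^2=(1-\rho)^2f^2/4\le g$, It\^o's isometry and \eqref{occ} give
\begin{equation}\label{occ2}
\|\Lambda\|_{L^2(\PP)}\lesssim1.
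\end{equation}

\medskip\noindent
{\it Step 3: proof of \eqref{law1} and \eqref{law2}.} Take $F=e^{-\rho}$ in \eqref{Ito}. The drift is $(1-\kappa)k^2\rho^2e^{-\rho}$, and $(\rho+\rho^2)e^{-\rho}\lesssim g$. Hence \eqref{ks} and \eqref{end} give
$$\chi=e^{-\rho_0}+\int_0^\theta k\rho e^{-\rho}\,dB+\mathcal R,\qquad|\mathcal R|\le{\bf 1}_{\{\sigma\le1\}}+CY^{-2}\Lambda.$$
The stochastic integral is square integrable and centered by \eqref{occ}, and $\|\mathcal R\|_{L^2(\PP)}\lesssim Y^{-2}$ by \eqref{occ2}. Taking expectations gives \eqref{law1}. Multiplying by \eqref{CO} first, we obtain
\begin{equation}\label{cov}
Y\Cov(\phi(I),\chi)=\EE\int_0^\theta\omega_s\,k^2\rho e^{-\rho}ds+O\big(Y^{-1}\|\phi'(I)\|_{L^2(\PP)}\big),
\end{equation}
where $\omega_s:=2(1-s)\pi_sY/k_s$ satisfies $|\omega_s|\le16|\pi_s|$. The inequalities of Cauchy-Schwarz and Doob, together with \eqref{occ2}, now give \eqref{law2}.

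\medskip\noindent
{\it Step 4: proof of \eqref{law3}.} By \eqref{ks}, the supremum of $|\omega_s-4\pi_0|$ over $s<\min(\theta,1/Y)$ is bounded and tends to zero almost surely. By \eqref{occ}, the times $s\ge1/Y$ contribute $O(e^{-cY})$ to $\EE\Lambda$. In view of \eqref{occ2}, we may thus replace $\omega_s$ by $4\pi_0=4\EE\phi'(I)$ in \eqref{cov}, with an error $o(1)$. Now take $F=\Xi$ in \eqref{Ito}. The drift is $-k^2\rho e^{-\rho}+(\kappa-1)k^2\rho^2\Xi'$. We have $(\rho\,\Xi')^2+\rho^2|\Xi'|\lesssim g$, and $\Xi(\rho_\theta)=0$ on $\{\sigma>1\}$. Therefore
$$\EE\int_0^\theta k^2\rho e^{-\rho}ds=\Xi(\rho_0)+O(Y^{-2}),$$
which proves \eqref{law3}.
\end{proof}

The two lemmas together cover all heights.

\begin{lemma}\label{lem-D}
For all $\xi\in\RR$, $Y>0$ and $\mu\ne0$,
\begin{equation}\label{D12}
|\cD_1|\lesssim\frac{|\beta|}{Y+\sqrt L},\qquad|\cD_2|\lesssim\frac1L.
\end{equation}
If $\xi=0$, $\beta\ne0$ is fixed, $|\mu|\to\infty$ and $|\mu|\,\ell(1,Y)=1$, then $Y|\cD_1|$ has a positive limit.
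\end{lemma}

\begin{proof}
Changing the signs of $\xi,\mu,\beta,W,W'$ only changes the signs of $\cD_1$ and $\cD_2$, because none of the laws involved has atoms. So we assume $\mu>0$. Let $\Phi$ be the distribution function of $W_1$. Then
\begin{equation}\label{D1}
\cD_1=\EE[\Phi(\xi+\mu A-\beta I)-\Phi(\xi+\mu A-\beta I');S].
\end{equation}

Suppose first that $Y^2\le L/24$. The mean value theorem gives
$$|\Phi(s-\beta I)-\Phi(s-\beta I')|\lesssim|\beta|(1+|I|+|I'|)^2(1+|s|)^{-1}.$$
By the Cauchy-Schwarz inequality and Lemma \ref{lem-spread}, $|\cD_1|\lesssim|\beta|e^{-L/240}$. Since $|h_\beta(s)|\lesssim(1+|s|)^{-2}$, the same lemma bounds the first term of $\cD_2$ by $Ce^{-L/120}$. By \eqref{ell} we have $\ell(1,Y)\gtrsim e^{-Y^2}$, so the second term is at most
$$C\min\big(1,(\mu\,\ell(1,Y))^{-1}\big)\lesssim e^{Y^2-L/2}.$$
This proves \eqref{D12} in the first case.

Suppose now that $Y^2\ge L/24$. The function $y\mapsto h_\beta(\xi+\mu y)$ has total variation at most $2$ and vanishes at infinity. An integration by parts in $y$ and \eqref{law1} give $|\cD_2|\lesssim Y^{-2}\lesssim1/L$. Next, put $\phi_\eta(s)=\Phi'(\xi+\eta-\beta s)$. We insert
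$$1-\Phi(\xi+\mu A-\beta I)=\int_0^\infty\phi_\eta(I)\,{\bf 1}_{\{A\le\eta/\mu\}}\,d\eta,$$
and the same identity for $I'$, into \eqref{D1}. This yields
\begin{equation}\label{D1cov}
\cD_1=-\int_0^\infty\Cov\big(\phi_\eta(I),{\bf 1}_{S\cap\{A\le\eta/\mu\}}\big)\,d\eta.
\end{equation}
We have $|\phi_\eta'(I)|\lesssim|\beta|(1+|I|)^2(1+|\xi+\eta|)^{-2}$. By \eqref{law2}, the integrand is therefore bounded by $C|\beta|(1+Y)^{-1}(1+|\xi+\eta|)^{-2}$. This completes the proof of \eqref{D12}.

For the last assertion we apply \eqref{law3}, with $\rho_0=1/\eta$, under the integral \eqref{D1cov}. The bound just obtained allows dominated convergence. Since $\EE\phi_\eta'(I)=-\beta\,\partial_XG(1+\beta^2/3,\eta)$, we get
$$Y\cD_1\to4\beta\int_0^\infty\partial_XG(1+\beta^2/3,\eta)\,\Xi(1/\eta)\,d\eta.$$
The integrand is strictly negative, so the limit is not zero.
\end{proof}

\subsection{Remainders}

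We return to the unscaled $A$, $S$ and $N$, and we allow $a=0$. Define $R^\e$ by
\begin{equation}\label{R}
\tv^\e=v_0+V_P+K^\e+R^\e.
\end{equation}

\begin{proposition}\label{prop-R}
For $0<t\le T$ we have $\|R^\e(t)\|_\infty\lesssim\delta^\alpha$. Under \eqref{H2}, we also have $\|R^\e(t)\|^p_{L^p}\lesssim\delta^p+\delta^{1+p/2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-FK}, \eqref{split}, \eqref{VP} and \eqref{K}, $R^\e$ is the sum of
\begin{align*}
R_1&=\EE[v_0(x+D,z+\delta B_t)-v_0(x+D,z);S],\\
R_2&=\EE[w(x+D,z)-w(x+aA,z);S],\\
R_3&=j(z)\,\EE[H(x+aA+\delta N+\zeta)-H(x+aA+\delta N);S].
\end{align*}
The function $v_0$ is $\alpha$-H\"older continuous in $z$, uniformly in $x$, so $|R_1|\lesssim\delta^\alpha$. By \eqref{D}, on $S$ we have
\begin{equation}\label{DA}
|D-aA|\lesssim\delta\big(|W_t|+(1+B^*)^2\big),
\end{equation}
so $|R_2|\lesssim\delta^\alpha$. For $R_3$ we condition on $B$. The integrand vanishes unless $W_t$ lies in an interval of length $|\zeta|/\delta$, and the density of $W_t$ is at most $t^{-1/2}$. Hence
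\begin{equation}\label{R3}
|R_3|\le|j(z)|\,\frac{\EE[|\zeta|;S]}{\delta\sqrt t}\lesssim|j(z)|\,\delta^\alpha.
\end{equation}

Now assume \eqref{H2}. In each term we move the $p$-th power inside the expectation and integrate in $x$ first. In $R_1$ this removes the translation by $D$. Since $z+\delta B_t>0$ on $S$, we get
$$\|R_1\|_{L^p}^p\le\EE|\delta B_t|^p\,\|\dz v_0\|_{L^p}^p.$$
The right side of \eqref{DA} does not depend on $z$, so in the same way $\|R_2\|^p_{L^p}\lesssim\delta^p\|\dx w\|_{L^p}^p$. For $R_3$ we interpolate instead. By Lemma \ref{lem-U}, \eqref{R3} holds with $\alpha=1/2$, and
$$\|R_3(t,\cdot,z)\|_{L^1_x}\le|j(z)|\,\EE[|\zeta|;S]\lesssim|j(z)|\,\delta^{3/2}.$$
Thus $\|R_3\|_{L^p}^p\lesssim\delta^{1+p/2}\|j\|_{L^p}^p$.
\end{proof}

\begin{lemma}\label{lem-K}
For $z=\delta Z>0$ and $M=M(t,Z)$,
$$\|K^\e(t,\cdot,z)\|_{L^1_x}\lesssim\delta,\qquad\|(K^\e-V_{KH})(t,\cdot,z)\|_{L^1_x}\lesssim\min(\delta,M)+\delta M^{1/2}.$$
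Consequently $\|(K^\e-V_{KH})(t)\|_{L^q}^q\lesssim\e|\log\e|^{1/2}$ for $1\le q<\infty$.
\end{lemma}

\begin{proof}
The random function $J(x)=H(x+\delta N)-H(x)$ has $L^1$ norm $\delta|N|$, which gives the first bound. Moreover $\|J(\cdot+h)-J\|_{L^1}\le2\min(\delta|N|,|h|)$, and
$$K^\e-V_{KH}=j(z)\big(\EE[J(x+aA)-J(x);S]-\EE[J(x);S^c]\big).$$
The second bound follows from \eqref{EA}, \eqref{reflection} and the Cauchy-Schwarz inequality. For the last one, we use that $K^\e-V_{KH}$ is bounded, and integrate in $z$ with $M\le e^{-Z^2/4T}$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm-unif}]
The estimate for $u^\e$ is contained in Lemma \ref{lem-U}.

Let $a\ne0$. By \eqref{prob} and the H\"older continuity of $w$, we have $v^\e_{app}=v_0+V_P+\tilde K^\e+O(\delta^\alpha)$. Proposition \ref{prop-R} and \eqref{KK} then give
\begin{equation}\label{diff}
\tv^\e-v^\e_{app}=j(z)\,\cD_1+O(\delta^\alpha).
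\end{equation}
The product $ju_0'$ is $\alpha$-H\"older continuous and $z=\delta\sqrt t\,Y$. So by Lemma \ref{lem-D},
$$|j(z)\cD_1|\lesssim\frac{t|b\,j(0)|+(\delta Y)^\alpha}{Y+\sqrt L}\lesssim\frac{t|b\,j(0)|}{\sqrt L}+\delta^\alpha.$$
If $t\ge\delta$, then $L\gtrsim|\log\e|$. If $t\le\delta$, then $t/\sqrt L\le\delta$. In both cases $t/\sqrt L\lesssim|\log\e|^{-1/2}$, and \eqref{unif} follows. The error in (ii) equals $j(z)(\cD_1+\cD_2)+R^\e$. It is estimated in the same way, using $|\cD_2|\lesssim1/L$ and $t\ge t_0$.

To prove optimality in (i), fix $t$. Take $x=0$ and $z=\delta\sqrt t\,Y$, where $|\mu|\,\ell(1,Y)=1$. By \eqref{ell}, $Y^2\sim2|\log\e|$. By \eqref{D1}, $\cD_1$ is Lipschitz continuous in $\beta$ with an absolute constant. We may therefore replace $\beta$ by $tb$ and $j(z)$ by $j(0)$ in \eqref{diff}, with an error $O(z^\alpha)=o(1/Y)$. The last assertion of Lemma \ref{lem-D} gives the lower bound.

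Finally let $a=0$. Then $K^\e=V_{KH}-j(z)\,\EE[H(X+N(t,z))-H(X);S^c]$. We define
\begin{equation}\label{Vb}
V_b(t,X,Z):=-j(0)\,\EE[H(X+N(t,0))-H(X);S(t,Z)^c].
\end{equation}
Conditioning on $B$ as in \eqref{R3}, we find
$$|K^\e-V_{KH}-V_b|\lesssim z^\alpha\,\EE[1+t^{-1/2}|I_t|;S^c]\lesssim\delta^\alpha Z^\alpha M^{1/2}\lesssim\delta^\alpha.$$
With Proposition \ref{prop-R}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lq}]
Since $\|U_P\|_{L^2_z}\lesssim\delta^{1/2}$, the bound on $u^\e$ follows from Lemma \ref{lem-U}.

The change of variables \eqref{straight} preserves Lebesgue measure and takes $v^0$ to $v_0$. By Proposition \ref{prop-R} and Lemma \ref{lem-K}, and because $q\ge p>1$,
$$\|\tv^\e-v_0-V_P-V_{KH}\|_{L^q}^q=o(\delta).$$
By \eqref{KHnorm}, the region $z<\sqrt\delta$ contributes $O(\delta^{3/2})$ to $\|V_{KH}\|^q_{L^q}$. By Lemma \ref{lem-VP}, the region $z>\sqrt\delta$ contributes $o(\delta)$ to $\|V_P\|_{L^q}^q$. The same lemma gives
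$$\int_0^\infty\|V_P(t,\cdot,\delta Z,Z)-V_P(t,\cdot,0,Z)\|_{L^q_x}^qdZ\lesssim\int_0^\infty\min\big((\delta Z)^{p-1},e^{-\gamma Z^2/4T}\big)dZ\to0.$$
Hence, up to an error $o(\delta^{1/q})$ in $L^q$, the function $\tv^\e-v_0$ equals $V_P(t,x,0,Z)$ for $z<\sqrt\delta$ and $V_{KH}(t,X,z)$ for $z>\sqrt\delta$. Rescaling $z$ in the first region and $x$ in the second gives \eqref{Lq}. All the bounds are uniform in $t$. The right side of \eqref{Lq} is bounded on $(0,T]$ by Lemma \ref{lem-VP} and \eqref{KHnorm}, and it is positive if $j\not\equiv0$.

Now let $p=2$ and $a\ne0$, and fix $t$. Then $\|R^\e\|^2_{L^2}\lesssim\e$, so it suffices to consider
$$\|K^\e-V_{KH}\|_{L^2}^2=\e\int_0^\infty m_\e(Z)\,dZ,\qquad m_\e(Z):=\delta^{-1}\|(K^\e-V_{KH})(t,\cdot,\delta Z)\|_{L^2_x}^2.$$
By Lemma \ref{lem-K}, $m_\e\lesssim\min(1,M/\delta)+M^{1/2}$. Let $Z_1=\sqrt{2t|\log\e|}$, so that $e^{-Z_1^2/4t}=\delta$, and fix $\eta\in(0,1)$. For $Z\ge Z_1$ we have $M/\delta\le e^{-(Z-Z_1)^2/4t}$. Hence
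$$\int_{(1-\eta)Z_1}^\infty m_\e\,dZ\lesssim1+\eta Z_1.$$
On $0<Z\le(1-\eta)Z_1$, the quantity $\ell(t,Z)/\delta$ tends to infinity uniformly, by \eqref{ell} and the monotonicity of $\ell$. Also $|V_I(t,X,z,\lambda)|\le|\lambda|^{-1}\|V_{KH}\|_{L^1_X}$, since the density of $1/\mathcal E$ is at most $1$. By \eqref{KK} and \eqref{D12}, $K^\e$ therefore tends to zero uniformly on this range. Since $\|K^\e\|_{L^1_x}\lesssim\delta$, so does $\delta^{-1}\|K^\e\|_{L^2_x}^2$. In view of \eqref{KHnorm}, $m_\e(Z)$ converges there uniformly to $\int|V_{KH}(t,X,0)|^2dX$. Dividing by $Z_1$ and letting first $\e\to0$ and then $\eta\to0$, we obtain \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first claim that, if $z=\delta Z\to0$ and $a\,\ell(t,Z)/\delta\to\lambda\in\RR$ as $\delta\to0$, then for every fixed $X$
\begin{equation}\label{claim}
\tv^\e(t,\delta X,z)\to v_{0,-}(0,0)+j(0)\,\Theta(X,\lambda).
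\end{equation}
Indeed $Z\to\infty$, so $\PP(S)\to1$, and by \eqref{law1} the variable $aA/\delta$ converges in law to $\lambda/\mathcal E$. Hence $X+aA/\delta+N'(t,z)$ converges in law to $X+\lambda/\mathcal E+N'(t,0)$, with independent terms. This limit has no atoms, and it is nonnegative with probability $\Theta(X,\lambda)$. By \eqref{prob} and \eqref{split}, the claim holds for $v^\e_{app}$, and by \eqref{unif} it holds for $\tv^\e$.

Let $Z_*=z_*/\delta$. By \eqref{ell} we have $Z_*^2\sim2t|\log\e|$ and
$$\frac{\ell(t,Z_*+2t\eta/Z_*)}{\ell(t,Z_*)}\to e^{-\eta},\qquad\frac{\ell(t,2Z_*)}{\ell(t,Z_*)}\to0.$$
The first limit and \eqref{claim} give \eqref{tip}.

Suppose now that functions $F_1,F_2,F_3$ as in the statement exist. For an integer $n\ge1$, let $\mathcal T_1,\mathcal T_2,\mathcal T_3$ act on functions of $(x,z,\delta)$ by the substitutions
$$(x,nz,n\delta),\qquad(x/2,z,\delta/2),\qquad(2x,2z,2\delta)$$
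respectively. These operators commute, and $\mathcal T_i$ leaves the term $F_i$ of \eqref{ansatz} unchanged. Therefore
$$(1-\mathcal T_1)(1-\mathcal T_2)(1-\mathcal T_3)(\tv^\e-v_0),$$
evaluated at $(x,z,\delta)=(\delta,z_*,\delta)$, tends to zero with $\delta$. At each of the eight points involved, $v_0$ tends to $v_{0,+}(0,0)$, so its contribution vanishes in the limit. Put $\lambda_0=\sgn a$. At the point corresponding to $\mathcal T_1^i\mathcal T_3^l$, with $i,l\in\{0,1\}$, the claim applies with $X=n^{-i}$ and $\lambda=\lambda_0n^{-i}2^{-l}$. After a further application of $\mathcal T_2$, it applies with the same $X$ and with $\lambda=0$. The four terms with $\lambda=0$ cancel. Since $j(0)\ne0$, we are left with
$$\Theta(1,\lambda_0)-\Theta\Big(1,\frac{\lambda_0}2\Big)=\Theta\Big(\frac1n,\frac{\lambda_0}n\Big)-\Theta\Big(\frac1n,\frac{\lambda_0}{2n}\Big).$$
The right side tends to zero as $n\to\infty$, because $\Theta$ is continuous. The left side is not zero, because $\Theta$ is strictly increasing in $\lambda$. This is a contradiction.
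\end{proof}

\end{document}
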